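# A short uniform proof of Elashvili's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the centralizer of any element of a reductive Lie algebra in characteristic zero has index equal to the rank. Earlier proofs rely on the classification of nilpotent orbits and on computer calculations. The proof given here has no cases. We place a generic deformation $a+tx$ of the given element in a Borel subalgebra over the field of Puiseux series, and differentiate with respect to $x$.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $0$. For a finite-dimensional Lie algebra $\mathfrak q$ over $k$ and $\alpha\in\mathfrak q^*$, the coadjoint stabilizer $\mathfrak q^\alpha$ is the radical of the alternating form $(u,v)\mapsto\alpha([u,v])$. The *index* of $\mathfrak q$ is
$$\operatorname{ind}\mathfrak q=\min_{\alpha\in\mathfrak q^*}\dim\mathfrak q^\alpha .$$
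The following statement is known as Elashvili's conjecture.

**Theorem.** *Let $\mathfrak g$ be a reductive Lie algebra over $k$. Then $\operatorname{ind}\mathfrak g^\alpha=\operatorname{rk}\mathfrak g$ for every $\alpha\in\mathfrak g^*$.*

### Previous results

The conjecture was motivated by Bolsinov's criterion [Bol] for the completeness of the argument shift method on a coadjoint orbit. The inequality $\operatorname{ind}\mathfrak g^\alpha\ge\operatorname{rk}\mathfrak g$ is due to Vinberg (see [P1]). Panyushev [P1, P2] proved equality for several classes of nilpotent elements, including the subregular and spherical ones. A case-free argument was published in [Ch], but it has a gap, as reported in [CM].

Two complete proofs are known.

1. Yakimova [Y] proved the theorem for the classical Lie algebras, and de Graaf [dG] checked the nilpotent orbits of the exceptional Lie algebras by computer.
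2. Charbonnel and Moreau [CM] reduced the theorem to rigid nilpotent orbits, using Bolsinov's criterion and the theory of induced orbits. They treated the rigid orbits using a blow-up of the Slodowy slice, the classification of these orbits, and the description of the centres of their centralizers. Seven orbits in types $E_7$ and $E_8$ still required a computer.

In 2019 Panyushev and Yakimova wrote that the conjecture "has no fully conceptual proof in spite of many efforts" [PY, §2]. The recent papers [M] and [P3] still refer to the proofs above.

### What is new

We give what is, to our knowledge, the first complete proof that uses neither a classification nor a computer. It treats all elements at once, with no reduction to nilpotent elements and no induction on $\mathfrak g$. It uses none of the results just mentioned, not even Vinberg's inequality. Its only inputs are the textbook facts listed in Section 2.

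The new step is Lemma 2. It implies that, for generic $x$, the nonzero elementary divisors of $\operatorname{ad}(a+tx)$ at $t=0$ are all equal to $1$ or $t$. The theorem then follows by linear algebra. The ideas borrowed from earlier work are credited in Section 4.

## 2. Standard facts

The centre of $\mathfrak g$ adds its dimension to both sides of the asserted equality, so we assume that $\mathfrak g$ is semisimple, of rank $\ell$. We identify $\mathfrak g^*$ with $\mathfrak g$ by the Killing form $\langle\ ,\ \rangle$. Coadjoint stabilizers then become centralizers $\mathfrak g^a$ with $a\in\mathfrak g$.

Let $G$ be the adjoint group. We regard $G$ and $\mathfrak g$ as consisting of matrices, so that the adjoint action is conjugation. For a $k$-vector space $V$ and a commutative $k$-algebra $S$, we write $V_S=V\otimes_kS$.

Let $B\subset G$ be a Borel subgroup with Lie algebra $\mathfrak b$, and let $L\supset k$ be an algebraically closed field. Facts (F1)–(F4) are basic structure theory; see [Bor, §§11–14] and [TY].

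**(F1)** Every element of $\mathfrak g_L$ lies in a Borel subalgebra $\mathfrak b'=h\mathfrak b_Lh^{-1}$ with $h\in G(L)$. Every Borel subalgebra satisfies $\langle\mathfrak b',[\mathfrak b',\mathfrak b']\rangle=0$.

**(F2)** The regular semisimple elements of $\mathfrak g_L$ form the non-vanishing set of a nonzero polynomial defined over $k$. If such an element $y$ lies in a Borel subalgebra $\mathfrak b'$, then its centralizer is a Cartan subalgebra contained in $\mathfrak b'$. In particular, $\dim\ker(\operatorname{ad}y)=\ell$, and $\operatorname{ad}y$ is invertible on $\mathfrak g_L/\mathfrak b'$.

**(F3)** The variety $G/B$ is projective. It is covered by open sets over which $G\to G/B$ has a section, namely the translates of the big cell.

**(F4)** (Bruhat decomposition.) Every element of $G(L)$ has the form $b_1wb_2$ with $b_1,b_2\in B(L)$ and $w\in G(k)$.

**(F5)** (Newton–Puiseux; see [S, Ch. IV, §2].) The field $\bigcup_{s\ge1}L((t^{1/s}))$ is algebraically closed.

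**(F6)** Let $H$ be an algebraic matrix group over $k$, let $\partial$ be a $k$-derivation of a commutative $k$-algebra $S$, and let $h\in H(S)$. Then $(\partial h)h^{-1}\in(\operatorname{Lie}H)_S$.

To see (F6), note that $\mathrm{id}+\varepsilon\partial$ is a $k$-algebra homomorphism from $S$ to $S[\varepsilon]/(\varepsilon^2)$. Hence $h+\varepsilon\,\partial h$ is a point of $H$, and so is $(h+\varepsilon\,\partial h)h^{-1}=1+\varepsilon(\partial h)h^{-1}$.

## 3. Proof of the theorem

Fix $a\in\mathfrak g$. By (F1), we may choose $B$ so that $a\in\mathfrak b$.

Let $e_1,\dots,e_n$ be a basis of $\mathfrak g$, let $x_1,\dots,x_n$ be indeterminates, and let $K$ be an algebraic closure of $k(x_1,\dots,x_n)$. Put
$$F=\bigcup_{s\ge1}K((t^{1/s})),\qquad R=\bigcup_{s\ge1}K[[t^{1/s}]].$$
The field $F$ is algebraically closed by (F5), and $R$ is its valuation ring. The maximal ideal $\mathfrak m\subset R$ consists of the series with zero constant term. A bar denotes reduction modulo $\mathfrak m$, that is, setting $t=0$.

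Since the characteristic is $0$, each $\partial/\partial x_i$ extends to a derivation $\partial_i$ of $K$. We let $\partial_i$ act on $F$ coefficientwise. It kills $k$ and $t$, preserves $R$, and commutes with reduction modulo $\mathfrak m$.

Set
$$x=\sum_i x_ie_i\in\mathfrak g_K,\qquad y=a+tx\in\mathfrak g_R,$$
and define an alternating form on $\mathfrak g_F$ by
$$\omega(\xi,\eta)=\langle y,[\xi,\eta]\rangle=\langle[y,\xi],\eta\rangle .$$
The coordinates of $y$ are algebraically independent over $k$. By (F2), $y$ is therefore regular semisimple, and the radical of $\omega$ has dimension $\ell$.

### Step 1. Differentiating a Borel subalgebra that contains $y$

**Lemma 1.** *There is a Borel subalgebra $\mathfrak b'\subset\mathfrak g_F$ containing $y$ with the following property. For every $v\in t\mathfrak g_R$ there is $A\in\mathfrak g_R$ such that*
$$v-[A,y]\in\mathfrak b'\qquad\text{and}\qquad\bar A\in\mathfrak b_K .$$

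*Proof.* By (F1), $y$ lies in $\mathfrak b'=g\mathfrak b_Fg^{-1}$ for some $g\in G(F)$. We may multiply $g$ on the right by elements of $B(F)$ without changing $\mathfrak b'$, and we use this freedom twice.

First, we may assume that $g\in G(R)$. Indeed, embed $G/B$ in a projective space and divide the homogeneous coordinates of the point $gB$ by one of smallest valuation. This shows that $gB$ comes from an $R$-point of $G/B$. Since $R$ is local, this $R$-point lies in one of the open sets of (F3), so it lifts to $G(R)$.

Second, use (F4) to write $\bar g=b_1wb_2$ with $b_1,b_2\in B(K)$ and $w\in G(k)$. Since $K\subset R$, we may replace $g$ by $gb_2^{-1}$. We now have
$$g\in G(R),\qquad\bar g=b_1w .$$

Put $A_i=(\partial_ig)g^{-1}$. By (F6) for $G$, we have $A_i\in\mathfrak g_R$. Since $\partial_iw=0$, (F6) for $B$ gives
$$\bar A_i=(\partial_i\bar g)\,\bar g^{-1}=(\partial_ib_1)\,b_1^{-1}\in\mathfrak b_K .$$

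Write $y=gcg^{-1}$ with $c\in\mathfrak b_F$, and apply $\partial_i$:
$$te_i=\partial_iy=[A_i,y]+g(\partial_ic)g^{-1}.$$
Since $\mathfrak b$ is defined over $k$, we have $\partial_ic\in\mathfrak b_F$. Hence $te_i-[A_i,y]\in\mathfrak b'$. For $v=t\sum_i r_ie_i$ with $r_i\in R$, take $A=\sum_i r_iA_i$. ∎

### Step 2. The key estimate

**Lemma 2.** *Let $\xi,\eta\in\mathfrak g_F$. If $[\xi,y]$ and $[\eta,y]$ lie in $t\mathfrak g_R$, then $\omega(\xi,\eta)\in\mathfrak m$.*

*Proof.* Apply Lemma 1 to $v=[\xi,y]$. We obtain $A\in\mathfrak g_R$ with $\bar A\in\mathfrak b_K$ and $[\xi-A,y]\in\mathfrak b'$. By (F2), $\operatorname{ad}y$ is invertible on $\mathfrak g_F/\mathfrak b'$, so $\xi-A\in\mathfrak b'$. In the same way we obtain $A'\in\mathfrak g_R$ with $\bar A'\in\mathfrak b_K$ and $\eta-A'\in\mathfrak b'$.

Since $y\in\mathfrak b'$, (F1) gives $\omega(\xi-A,\eta-A')=0$. Expanding this, we get
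$$\omega(\xi,\eta)=\omega(\xi,A')+\omega(A,\eta)-\omega(A,A').$$
The first two terms on the right are $\langle[y,\xi],A'\rangle$ and $-\langle[y,\eta],A\rangle$. They lie in $tR$ by hypothesis. The element $\omega(A,A')$ lies in $R$, and its reduction is
$$\langle a,[\bar A,\bar A']\rangle\in\langle\mathfrak b_K,[\mathfrak b_K,\mathfrak b_K]\rangle=0 .$$
So all three terms lie in $\mathfrak m$. ∎

### Step 3. Reading off the index

Let $O=K[[t]]\subset R$. The form $\omega$ restricts to an $O$-valued alternating form on the free $O$-module $\mathfrak g_O$. Hence $\mathfrak g_O$ has a basis
$$p_1,q_1,\ \dots,\ p_r,q_r,\ z_1,\dots,z_\ell$$
such that
$$\omega(p_i,q_i)=-\omega(q_i,p_i)=t^{d_i}\qquad\text{with integers }d_i\ge0,$$
and all other pairs of basis vectors are orthogonal.

This is the usual normal form over a discrete valuation ring, obtained as follows. Start with any basis, choose two basis vectors $p,q$ for which $\omega(p,q)$ has the smallest valuation $d$, and rescale $p$ so that $\omega(p,q)=t^d$. Replace every other basis vector $u$ by
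$$u-t^{-d}\omega(u,q)\,p+t^{-d}\omega(u,p)\,q,$$
which is orthogonal to $p$ and $q$. Repeat on the span of these vectors until the remaining form is zero. The number of vectors left over is the dimension of the radical of $\omega$, which is $\ell$.

**Each $d_i$ is $0$ or $1$.** We have $\langle[y,p_i],\mathfrak g\rangle=\omega(p_i,\mathfrak g)\subset t^{d_i}O$. The Killing form is nondegenerate over $k$, so $[y,p_i]\in t^{d_i}\mathfrak g_O$. The same holds for $q_i$. Lemma 2 therefore applies to $\xi=t^{1-d_i}p_i$ and $\eta=t^{1-d_i}q_i$, and it gives
$$t^{2-d_i}=\omega(\xi,\eta)\in\mathfrak m .$$
Thus $d_i<2$.

Modulo $t$, the form $\omega$ becomes the form $\langle a,[\ ,\ ]\rangle$ on $\mathfrak g_K$, whose radical is $(\mathfrak g^a)_K$. Consequently the vectors
$$\bar z_1,\dots,\bar z_\ell\qquad\text{and}\qquad\bar p_i,\ \bar q_i\ \text{ for those }i\text{ with }d_i=1\tag{1}$$
form a basis of $(\mathfrak g^a)_K$.

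Let $u,v\in\mathfrak g_O$ satisfy $\bar u,\bar v\in(\mathfrak g^a)_K$. Then $\langle a,[u,v]\rangle=\langle a,[u-\bar u,v-\bar v]\rangle\in t^2O$, and so
$$\omega(u,v)\equiv t\,\langle x,[\bar u,\bar v]\rangle\pmod{t^2}.$$
It follows that, in the basis (1), the matrix of the form $\langle x,[\ ,\ ]\rangle$ on $(\mathfrak g^a)_K$ is the direct sum of an $\ell\times\ell$ zero block and blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. This form therefore has corank exactly $\ell$.

Finally, this corank is the index of $\mathfrak g^a$. Take a $k$-basis $(u_i)$ of $\mathfrak g^a$. The entries of the matrix $\big(\langle x,[u_i,u_j]\rangle\big)$ are linear forms in $x_1,\dots,x_n$. Since $k$ is infinite, its rank over $K$ is the largest rank obtained by specializing $x$ to an element $x_0\in\mathfrak g$. Every linear form on $\mathfrak g^a$ is the restriction of $\langle x_0,\cdot\,\rangle$ for some $x_0\in\mathfrak g$. Hence $\operatorname{ind}\mathfrak g^a=\ell$. ∎

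## 4. Sources of the ideas

The use of the pencil of forms $\langle a+tx,[\ ,\ ]\rangle$ in this problem goes back to Bolsinov [Bol]. The linear algebra in Step 3, which relates the index to the sizes of the Jordan blocks of the pencil, is known; compare [PY, §1]. Related reformulations appear in [Ch] and [CM, §4] in terms of a blow-up, and in [M] in terms of truncated current algebras. What was missing was a direct proof that $d_i\le1$, and Lemmas 1 and 2 supply it.

These lemmas were suggested by the geometry of the Springer resolution. Lemma 2 says that the Kirillov form of the orbit of $a+tx$, evaluated on tangent vectors divisible by $t$, vanishes at $t=0$. This reflects the isotropy of Springer fibres, which is a classical consequence of the Bruhat decomposition (compare [CG, §3.3]).

Generic deformations of a nilpotent element over a power series ring were studied by Kazhdan and Lusztig [KL]. The device of choosing a Borel subalgebra at the generic point of a curve and extending it by the projectivity of $G/B$ appears in Ginzburg's proof that the global nilpotent cone is Lagrangian [G]. No result from the works cited in this section is used in the proof.
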